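\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title{Sharp asymptotics in the polynomial Schur theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an integer polynomial of degree $d\ge2$ with leading coefficient $a_d>0$ which takes an even value. We obtain asymptotic formulas in two extremal problems on $2$-colorings and the equation $x+y=p(z)$, for which Kim, Liu and Pach found the exponents.
\begin{itemize}
\item The longest interval $[n,f(n)]$ that can be colored without a monochromatic solution has $f(n)\sim(a_d/2)^{d+1}n^{d^2}$. We also find the sharp exponent of the error in the natural approximation to $f(n)$. For $x+y=z^2$ we determine $f(n)$ exactly for all large $n$.
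\item The least number of monochromatic solutions in a coloring of $[n]$ is asymptotic to $2(1-2^{-1/d})(2/a_d)^{2(d+1)/d^2}n^{2/d^2}$.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Arithmetic Ramsey theory asks which equations have monochromatic solutions however the positive integers are colored. Schur~\cite{Schur} showed that $x+y=z$ has this property for any finite number of colors, and Rado~\cite{Rado} settled the question for linear equations.

For non-linear versions of Schur's equation, the answer depends on the number of colors. Csikv\'ari, Gyarmati and S\'ark\"ozy~\cite{CGS} avoided all non-trivial monochromatic solutions of $x+y=z^2$ with $16$ colors. Green and Lindqvist~\cite{GL} did so with three colors, and proved that two colors always leave infinitely many. Pach~\cite{P} gave an elementary proof of the latter result. Call $p\in\Z[z]$ \emph{non-odd} if it takes an even value. Liu, Pach and S\'andor~\cite{LPS} proved that, for non-constant $p$ with positive leading coefficient, every $2$-coloring of $\mathbb N$ has infinitely many monochromatic solutions of $x+y=p(z)$ precisely when $p$ is non-odd.

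Fix a non-odd polynomial $p(z)=a_dz^d+\dots+a_0$ with $d\ge2$ and $a_d>0$. Two functions measure the strength of this theorem.
\begin{itemize}
\item[(1)] $f(n)$ is the largest $N$ such that some $2$-coloring of $[n,N]$ has no monochromatic solution of $x+y=p(z)$.
\item[(2)] $g(n)$ is the least number of monochromatic solutions in a $2$-coloring of $[n]$.
\end{itemize}
Solutions are ordered triples $(x,y,z)$, whose entries need not be distinct. The analogue of $g(n)$ is known asymptotically for $x+y=z$ \cite{RZ,Schoen}, and has also been studied for multiplicative equations~\cite{ACOS}.

Both problems have a natural construction, described in \cite{KLP}. For the first, put
\[
K:=\lceil p(n)/2\rceil\qquad\text{and}\qquad H:=p(K)/2 .
\]
Giving one color to $[n,K-1]$ and the other to $[K,\lceil H\rceil-1]$ shows that $f(n)\ge\lceil H\rceil-1$ for large $n$. For the second, a coloring with three intervals gives $g(n)=O(n^{2/d^2})$.

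In the other direction, Pach~\cite{P} proved $f(n)<10^4n^4$ for $p(z)=z^2$, and Liu, Pach and S\'andor~\cite{LPS} proved $g(n)\ge n^{2/d^3-o(1)}$. The strongest earlier bounds that we know of are the following.

\begin{theorem}[Kim, Liu and Pach \cite{KLP}]
For large $n$ we have $f(n)<2H$. Moreover, $g(n)=\Omega(n^{2/d^2}/\log n)$ if $d\ge3$, and $g(n)\ge n^{1/2-O(1/\log\log n)}$ if $d=2$.
\end{theorem}

This leaves a factor of $2$ in the first problem and an unbounded factor in the second. We close both gaps. Our first theorem shows that $f(n)\sim H\sim(a_d/2)^{d+1}n^{d^2}$. It also shows that the construction above is not exactly optimal, and by how much it can fail.

\begin{theorem}\label{thm:f}
Let $p\in\Z[z]$ be non-odd of degree $d\ge2$ with positive leading coefficient.
\begin{itemize}
\item[(i)] If $d=2$, then $f(n)=H+O(n^2)$, and $f(n)\ge H+\Omega(n^2)$ on a set of $n$ of positive density.
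\item[(ii)] If $d\ge3$ and $\eps>0$, then
\[
H-1\le f(n)\le H+n^{d^2-2d/3+\eps}
\]
for all large $n$, and $f(n)\ge H+n^{d^2-2d/3-\eps}$ for all $n$ outside a set of density zero.
\end{itemize}
\end{theorem}

The exponent in (ii) comes from rational approximation to $2^{1/d}$. For squares there is an exact formula.

\begin{theorem}\label{thm:squares}
Let $p(z)=z^2$, let $n$ be large, and let $K=\lceil n^2/2\rceil$. Let $u$ be the largest integer with $u^2<K^2/2+n$. Then
\[
f(n)=\begin{cases}
\lceil K^2/2\rceil-1&\text{if }(u+1)^2-K+1\le K^2/2,\\
\max\{(u+1)^2-K,\ K^2-u^2+n-1\}&\text{otherwise.}
\end{cases}
\]
\end{theorem}

Our last theorem gives the order of $g(n)$ together with the leading constant.

\begin{theorem}\label{thm:g}
Let $p\in\Z[z]$ be non-odd of degree $d\ge2$ with leading coefficient $a_d>0$. Then
\[
g(n)=\Big(2\big(1-2^{-1/d}\big)\big(2/a_d\big)^{2(d+1)/d^2}+o(1)\Big)n^{2/d^2}.
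\]
In particular, $g(n)\sim(4\sqrt2-4)\sqrt n$ for $x+y=z^2$.
\end{theorem}

The proof of Theorem~\ref{thm:g} uses compactness and gives no rate for the $o(1)$ term. The meaning of `large' in Theorem~\ref{thm:f}(ii) is ineffective, because we use Roth's theorem.

\section{Preliminaries}

Implied constants and the word `large' may depend on $p$ and on any parameter that has been fixed. We write $\|\theta\|$ for the distance from $\theta$ to the nearest integer. A coloring $\phi$ takes the values $+1$ (\emph{red}) and $-1$ (\emph{blue}). It is \emph{free} if it has no monochromatic solution. As in \cite{LPS,KLP}, a number $k$ is a \emph{switch} if $\phi(k)\ne\phi(k+1)$, and a \emph{positive switch} if in addition $k$ is red. For a large integer $k$ we write
\[
Q:=p(k),\qquad m_s=m_s(k):=p(k+s)-p(k),\qquad m:=m_1 .
\]
Let $G$ be the greatest common divisor of all the differences $p(z)-p(z')$.

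Put $\Delta_hF(z):=F(z+h)-F(z)$. For $1\le j\le d$ and $1\le h_1,\dots,h_j\le k$, the mean value theorem gives
\begin{equation}\label{eq:diff}
\Delta_{h_1}\cdots\Delta_{h_j}p(k)=\Theta(h_1\cdots h_j\,k^{d-j}).
\end{equation}
The left side is a signed sum of at most $2^j$ numbers $m_s$ with $s\le h_1+\dots+h_j$.

\subsection{Proof ideas}
We start from an observation of Pach~\cite{P}, which is also central in \cite{LPS,KLP}. Suppose that $z$ and $x$ are red, while $w$ and $x+p(w)-p(z)$ are blue. Then either color of $p(z)-x$ creates a monochromatic solution.

For Theorem~\ref{thm:g}, we use this to show that near a change of color $k$, every small multiple of $G$ is almost a period of the coloring. After rescaling by $Q$, the coloring of each residue class modulo $G$ therefore converges to a step function. The limit turns out to go from blue to red at a single threshold, and the thresholds average to $1/2$. We need to know the colors of a set of only about $k^2$ numbers, so an error of $o(Q)$ is too large. A random walk reduces the number of blue points above the thresholds to $O(k)$, and then the solutions can be counted directly.

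For Theorem~\ref{thm:f}, suppose that $[n,k]$ is red and $k+1$ is blue. The numbers $p(z)-x$ with $x,z\in[n,k]$ must be blue, and blueness spreads downwards in steps $m_s$. A conflict appears within distance about $hm$ of $Q/2$ once some $2p(z)-Q$ in that range is within about $h^2k^{d-2}$ of a multiple of $m$. There are about $h$ candidates for $z$, each with a chance of about $h^2/k$. This suggests $h\approx k^{1/3}$ for $d\ge3$, and Roth's theorem confirms it in both directions.

\subsection{Integral combinations of the numbers $m_s(k)$}
We need two representation lemmas. The first uses a bounded number of terms.

\begin{lemma}\label{lem:signed}
Let $k$ be large and let $t$ be a multiple of $G$ with $|t|\le Q$. Then $t=\sum_{s=1}^kc_sm_s$ for integers $c_s$ with $\sum|c_s|=O(1)$ and $\sum|c_s|m_s\le|t|+O(k^{d-1/2})$.
\end{lemma}

\begin{proof}
Choose $0\le s<k$ with $m_s\le|t|<m_{s+1}$ and subtract $\pm m_s$ from $t$. This leaves a multiple of $G$ of size $O(k^{d-1})$. It suffices to write this remainder as a signed sum of $O(1)$ numbers $m_s$ with $s=O(\sqrt k)$.

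Let $D:=d!\,a_d=\Delta_1^dp(k)$, which is a multiple of $G$. Since $p$ has period $D$ modulo $D$, the numbers $m_1,\dots,m_D$ generate $G\Z/D\Z$. By subtracting $O(1)$ of them we make the remainder a multiple of $D$, still of size $O(k^{d-1})$.

Suppose that the remainder is a multiple of $D$ of size $O(k^{d-j})$, where $1\le j\le d-1$. Consider
\[
e(h,h'):=\Delta_h\Delta_{h'}\Delta_1^{j-1}p(k)\qquad\text{for }h=0,D,2D,\dots .
\]
These numbers are multiples of $D$, and the first is $0$. By \eqref{eq:diff} they increase in steps of size $\Theta(h'k^{d-j-1})$ while $h,h'=O(\sqrt k)$. Subtracting a suitable $\pm e(h,\lceil\sqrt k\rceil)$ with $h=O(\sqrt k)$ thus leaves $O(k^{d-j-1/2})$. Subtracting a suitable $\pm e(h,1)$ with $h=O(\sqrt k)$ then leaves $O(k^{d-j-1})$. After doing this for $j=1,\dots,d-1$, we are left with a bounded multiple of $\Delta_1^dp(k)$.
\end{proof}

Let $\mathcal M$ be the set of non-negative integral combinations of $m_1,m_2,\dots$. The next lemma adapts the greedy expansion in \cite[Lemma 2.2]{KLP} to smaller values of $s$.

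\begin{lemma}\label{lem:positive}
Let $d\ge3$, let $k$ be large, let $k^{1/3}\le h\le k^{1/2}$, and put $U:=h^2k^{d-2}$. There is $0\le t_0=O(hm)$ such that every real number within $U$ of $t_0$ is within $O(1)$ of $\mathcal M$.
\end{lemma}

\begin{proof}
For $2\le j\le d$ and each power of two $1\le s\le h$, let
\[
c_{j,s}:=\Delta_s^jp(k)=\sum_{l=1}^j(-1)^{j-l}\binom jl m_{ls}=\Theta(s^jk^{d-j}).
\]
For fixed $j$ these numbers run from $\Theta(k^{d-j})$ to $\Theta(h^jk^{d-j})$ with bounded ratios. For $j\ge3$ we have $k^{d-j+1}\le h^jk^{d-j}\le U$. So if all the $c_{j,s}$ are listed in increasing order, then the first is $O(1)$, the last is $\Theta(U)$, and consecutive ratios are bounded. The greedy algorithm writes any real $0\le u\le U$ as $\sum e_{j,s}c_{j,s}+O(1)$ with integers $0\le e_{j,s}\le B$, where $B$ is an integer depending only on $p$. Put
\[
t_0:=B\sum_{j,s}\sum_{l=1}^j\binom jl m_{ls}.
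\]
Then $t_0\pm\sum e_{j,s}c_{j,s}\in\mathcal M$. As $m_{ls}=O(sm)$ and $s$ runs over powers of two, $t_0=O(hm)$.
\end{proof}

\subsection{Other tools}
Let $J_{s,d}(X)$ be the number of $(\mathbf w,\mathbf z)\in[X]^{2s}$ with $\sum_iw_i^j=\sum_iz_i^j$ for all $j\in[d]$. Vinogradov's mean value theorem, in its form without an $X^\eps$ loss, says that $J_{s,d}(X)=O(X^{2s-d(d+1)/2})$ if $s$ is large enough in terms of $d$. This is classical~\cite{Hua}, and any $s>d(d+1)/2$ will do~\cite{BDG,Wooley}.

\begin{lemma}\label{lem:vino}
There is $s=s(d)$ such that, uniformly in $t$, the equation $\sum_{i=1}^s(p(w_i)-p(z_i))=t$ has $O(X^{2s-d})$ solutions in $[X]^{2s}$.
\end{lemma}

\begin{proof}
Put $t_j:=\sum_i(w_i^j-z_i^j)$. There are $O(X^{d(d-1)/2})$ choices of $t_1,\dots,t_{d-1}$, and these determine $t_d$. By the Cauchy--Schwarz inequality, each vector $(t_1,\dots,t_d)$ arises at most $J_{s,d}(X)$ times.
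\end{proof}

\begin{lemma}\label{lem:roth}
Fix a real algebraic irrational $\alpha$ and $\eps>0$.
\begin{itemize}
\item[(a)] $\|q\alpha\|=\Omega(q^{-1-\eps})$ for all integers $q\ge1$.
\item[(b)] For all real $\theta$ and integers $M\ge1$, some integer $0\le i\le M$ has $\|\theta+i\alpha\|=O(M^{-1+\eps})$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Roth's theorem~\cite{Roth}. For (b), Dirichlet's theorem gives coprime $u,q$ with $1\le q\le M$ and $|q\alpha-u|\le1/M$. By (a), $q=\Omega(M^{1-\eps})$. For $0\le i<q$ the number $i\alpha$ is within $1/M$ of $iu/q$, and these fractions cover all multiples of $1/q$ modulo $1$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $F^{(1)},F^{(2)},\ldots:\mathbb R\to\{-1,0,1\}$ be measurable and vanish outside a fixed bounded interval. Suppose that
\[
\int|F^{(i)}(\xi+\tau)-F^{(i)}(\xi)|\,d\xi\le C|\tau|+\eps_i\qquad\text{for all }|\tau|\le1/2,
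\]
where $\eps_i\to0$. Then a subsequence converges in $L^1$ to a step function with finitely many jumps.
\end{lemma}

\begin{proof}
Translation is continuous in $L^1$ for each single function, so the integrals tend to $0$ with $\tau$ uniformly in $i$. By the Kolmogorov--Riesz theorem~\cite{HH}, a subsequence has an $L^1$ limit $F$. It satisfies $\int|F(\xi+\tau)-F(\xi)|\,d\xi\le C|\tau|$ for small $\tau$, so it agrees almost everywhere with a function of bounded variation. As its values lie in $\{-1,0,1\}$, it has finitely many jumps.
\end{proof}

\section{Counting monochromatic solutions}

Given a coloring of $[N]$, let $S(z)$ be the number of monochromatic solutions with third entry $z$, and let $T:=\sum_zS(z)$. The following key lemma gives the sharp cost of a change of color.

\begin{lemma}\label{lem:key}
Fix $\lambda\in(1/2,1]$. Consider a sequence of colorings $\phi:[N]\to\{-1,1\}$, together with integers $k\to\infty$ and $k'=(1+o(1))k$, such that $N\ge\lambda p(k)$ and $T=O(k^2)$. Suppose that
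\begin{itemize}
\item[(C1)] $\phi(k)\ne\phi(k')$ and $S(k)+S(k')=o(k^d)$;
\item[(C2)] either $\lambda=1$, or all but $o(k)$ numbers in $[k]$ have the same color.
\end{itemize}
Then $T\ge\big(2(\lambda^{1/d}-2^{-1/d})-o(1)\big)k^2$.
\end{lemma}

We first deduce the theorem from it.

\subsection{Proof of Theorem~\ref{thm:g}}
Let $a:=\max\{z:p(z)\le2n\}$ and $b:=\max\{z:p(z)\le2a\}$. Then $b^2\sim(2/a_d)^{2(d+1)/d^2}n^{2/d^2}$, so our goal is $g(n)\sim2(1-2^{-1/d})b^2$.

For the upper bound we use the construction from \cite{KLP}: color $[b+1,a]$ blue and the rest of $[n]$ red. No solution has $z>a$, and no blue solution has $b<z\le a$. In a red solution with $z\le b$ we have $\min\{x,y\}\le a$, and hence $\min\{x,y\}\le b$. There are $O(b^{1+1/d})$ solutions with $x,y\le b$. The others have $p(z)>a$, which leaves $(1-2^{-1/d}+o(1))b$ values of $z$, each in at most $2b$ solutions. Thus $g(n)\le(2(1-2^{-1/d})+o(1))b^2$.

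For the lower bound, take an optimal coloring of $[n]$ for each large $n$. By the upper bound, $T\le b^2$. Fix $\eps>0$ with $(1-\eps)^d>1/2$. Let $I$ be the set of integers between $(1-\eps)b$ and $(1-\eps/2)a$, and let $\Gamma:=\{z\in I:S(z)\le b^{3/2}\}$. Then $|I\setminus\Gamma|\le\sqrt b$.

The set $\Gamma$ is not monochromatic. Indeed, for $z=\min\Gamma$ we have $a/2\le p(z)/2\le(1-\eps)a$. So for every integer $x$ within $\eps a/4$ of $p(z)/2$, both $x$ and $p(z)-x$ lie in $I$. If $\Gamma$ were monochromatic, we would get $S(z)\ge\eps a/2-1-2\sqrt b>b^{3/2}$, because $a=\Omega(b^2)$.

Let $k<k'$ be the first two consecutive elements of $\Gamma$ with different colors. Then $k'-k\le\sqrt b+1$, condition (C1) holds, and $T=O(k^2)$. Also $p(k)\le(2-\eps)n$.

Suppose that $p(k)>n$ for infinitely many $n$. For these $n$ we have $k=\Theta(a)$, and all but $O(b)=o(k)$ numbers in $[k]$ have the same color. Lemma~\ref{lem:key} with $\lambda=1/(2-\eps)$ gives $T=\Omega(a^2)$, contradicting $T\le b^2$. So $p(k)\le n$ for all large $n$, and Lemma~\ref{lem:key} with $\lambda=1$ gives
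\[
T\ge\big(2(1-2^{-1/d})-o(1)\big)(1-\eps)^2b^2 .
\]
Letting $\eps\to0$ completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:key}}
We may assume that $T/k^2$ converges, and then we may pass to subsequences freely. Call $z$ \emph{good} if $S(z)\le k^{3/2}$. All but $O(\sqrt k)$ numbers are good. Let
\[
W:=\{x\in\Z:(1-\lambda)Q<x<\lambda Q\}\subseteq[N],
\]
and note that $Q-W=W$. Let $\psi:\Z\to\{-1,0,1\}$ equal $\phi$ on $W$ and $0$ elsewhere, and put
\[
V(t):=\sum_{x\in\Z}|\psi(x+t)-\psi(x)|.
\]
Clearly $V(-t)=V(t)$ and $V(t+t')\le V(t)+V(t')$.

\begin{claim}\label{cl:period}
Uniformly over the multiples $t$ of $G$ with $|t|\le Q$, we have $V(t)=O(|t|)+o(Q)$.
\end{claim}

\begin{proof}
Let $z$ be red, let $w$ be blue, and put $u:=p(w)-p(z)$. The differences $\psi(x)-\psi(x+u)$ sum to zero, so $V(u)$ is twice the sum of the positive ones. There are at most $2|u|$ values of $x$ for which exactly one of $x,x+u$ lies in $W$, and each contributes at most $1$ to that sum. Any other positive difference equals $2$, with $x$ red and $x+u$ blue. For all but at most $|p(z)-Q|$ of these $x$ we have $p(z)-x\in W$, and then one of $(x,p(z)-x,z)$ and $(x+u,p(z)-x,w)$ is a monochromatic solution. Hence
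\begin{equation}\label{eq:V}
V(p(w)-p(z))\le4\big(S(z)+S(w)+|p(z)-Q|+|p(w)-p(z)|\big).
\end{equation}
In particular $V(p(k')-Q)=o(Q)$ by (C1). A good $z\in[k,3k]$ differs in color from $k$ or from $k'$, so \eqref{eq:V} and subadditivity give
\begin{equation}\label{eq:V2}
V(p(z)-Q)=O(p(z)-Q)+o(Q).
\end{equation}
Now let $z\in[k,2k]$ be arbitrary. A number that is not good has the form $z+ih$ with $i\in[d+1]$ for at most $d+1$ values of $h$. So there is $1\le h=O(\sqrt k)$ for which $z+h,\dots,z+(d+1)h$ are all good. Since $\Delta_h^{d+1}p=0$,
\[
p(z)-Q=\sum_{i=1}^{d+1}(-1)^{i+1}\binom{d+1}{i}\big(p(z+ih)-Q\big),
\]
and so \eqref{eq:V2} holds for this $z$ too. That is, $V(m_s)=O(m_s)+o(Q)$ for all $s\in[k]$. The claim follows from Lemma~\ref{lem:signed}.
\end{proof}

For $r\in\Z_G$ put $r^*:=p(0)-r$. If $x+y=p(z)$ and $x\equiv r\pmod G$, then $y\equiv r^*\pmod G$. As $p$ takes an even value $2r_0$, there is a class $r_0$ with $r_0^*=r_0$. Below, $\theta_x$ means $\theta_r$ for the class $r$ of $x$.

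\begin{claim}\label{cl:structure}
After passing to a subsequence and possibly exchanging the colors, there are real constants $\theta_r\in[1-\lambda,\lambda]$, $r\in\Z_G$, with average $1/2$, such that the following hold.
\begin{itemize}
\item[(a)] With $o(Q)$ exceptions, $x\in W$ is red if $x>\theta_xQ$ and blue if $x<\theta_xQ$.
\item[(b)] For fixed $0<\nu<\lambda-1/2$ and large $k$, a good $z$ is red if $1-2\nu\le p(z)/Q\le1-\nu$, and blue if $1+\nu\le p(z)/Q\le1+2\nu$.
\item[(c)] All but $o(k)$ numbers in $[k]$ are red.
\end{itemize}
\end{claim}

\begin{proof}
For real $\xi$ let $F_r^{(k)}(\xi):=\psi(x)$, where $x$ is the largest integer in the class $r$ with $x\le\xi Q$. For $|\tau|\le1/2$ and $t:=G\lfloor\tau Q/G\rfloor$, Claim~\ref{cl:period} gives
\[
\int|F_r^{(k)}(\xi+\tau)-F_r^{(k)}(\xi)|\,d\xi\le\frac GQ\big(V(t)+V(t+G)\big)=O(|\tau|)+o(1).
\]
By Lemma~\ref{lem:compact} we may assume that for each $r$ these functions converge in $L^1$ to a step function $F_r$. It takes the values $\pm1$ on $(1-\lambda,\lambda)$ and vanishes elsewhere. Consequently
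\begin{equation}\label{eq:limit}
\phi(x)=F_r(x/Q)\quad\text{for all but $o(Q)$ numbers $x\in W$ in the class $r$.}
\end{equation}
For $\sigma=\pm1$, let $\mu_r^\sigma(u)$ be the measure of $\{\xi:F_r(\xi)=F_{r^*}(u-\xi)=\sigma\}$. This is continuous in $u$. By \eqref{eq:limit}, uniformly for $z\in[2k]$,
\begin{equation}\label{eq:mu}
S(z)\ge\big(\mu_r^{\phi(z)}(p(z)/Q)-o(1)\big)Q/G .
\end{equation}
Taking $z=k$ and $z=k'$ shows that $\mu_r^{+1}(1)=\mu_r^{-1}(1)=0$ for all $r$. Therefore
\begin{equation}\label{eq:anti}
F_{r^*}(1-\xi)=-F_r(\xi)\quad\text{almost everywhere.}
\end{equation}

Suppose that some $F_r$ jumps from $-\sigma$ to $\sigma$ at $\xi_0\in(1-\lambda,\lambda)$. For small $\tau>0$ and almost all $\xi\in(\xi_0,\xi_0+\tau)$ we have $F_r(\xi)=\sigma$ and $F_{r^*}(1+\tau-\xi)=-F_r(\xi-\tau)=\sigma$. So $\mu_r^\sigma(1+\tau)>0$. If jumps in both directions occurred, in the same class or in different ones, then \eqref{eq:mu} would give $S(z)=\Omega(Q)$ whenever $p(z)/Q\to1+\tau$, whatever the color of $z$. This is impossible, since we can choose such $z$ to be good.

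So we may assume that all jumps inside $(1-\lambda,\lambda)$ go from $-1$ to $+1$. Then on this interval $F_r$ is $-1$ before and $+1$ after some point $\theta_r\in[1-\lambda,\lambda]$. By \eqref{eq:anti}, $\theta_r+\theta_{r^*}=1$. Thus the average is $1/2$, and (a) is \eqref{eq:limit}.

As $\theta_{r_0}=1/2$, the function $\mu_{r_0}^{-1}$ is positive on $(2-2\lambda,1)$ and $\mu_{r_0}^{+1}$ is positive on $(1,2\lambda)$. By \eqref{eq:mu}, for large $k$, the good $z$ with $p(z)/Q$ in a fixed compact subset of the first interval are red. For the second interval they are blue. This gives (b), and also (c) if $\lambda=1$. If $\lambda<1$, then (c) follows from (b) and (C2).
\end{proof}

Fix $0<\gamma<\lambda-1/2$, and let $Y$ be the set of blue numbers $y$ with $\theta_y+\gamma\le y/Q\le\lambda-\gamma$. We now improve the bound $|Y|=o(Q)$.

\begin{claim}\label{cl:few}
$|Y|=O(k)$.
\end{claim}

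\begin{proof}
Take $s$ from Lemma~\ref{lem:vino} and put $\nu:=\gamma/(8s)$. Let $A$ and $B$ be the red and the blue set of good numbers described in Claim~\ref{cl:structure}(b). Both are subsets of $[2k]$ of size $\Omega(k)$. Choose $z_1,\dots,z_s\in A$ and $w_1,\dots,w_s\in B$ uniformly and independently. For $y\in Y$ define
\[
y_0:=y,\qquad x_i:=p(w_i)-y_{i-1},\qquad y_i:=p(z_i)-x_i\qquad(i\in[s]).
\]
Each difference $y_{i-1}-y_i=p(w_i)-p(z_i)$ is a positive multiple of $G$ and is at most $4\nu Q$. So every $y_i$ lies in the class of $y$ and satisfies $\theta_y+\gamma/2\le y_i/Q\le\lambda-\gamma$. It follows that $1-\lambda<x_i/Q<1-\theta_y\le\lambda$. Thus the whole walk stays in $W$.

By Lemma~\ref{lem:vino}, $y_s$ takes any given value with probability $O(k^{-d})$. By Claim~\ref{cl:structure}(a), only $o(Q)$ of its possible values are blue. Hence the expected number of $y\in Y$ for which $y_s$ is red is $(1-o(1))|Y|$.

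If $y_s$ is red, then for some $i$ the number $y_{i-1}$ is blue and $y_i$ is red. One of $(y_{i-1},x_i,w_i)$ and $(y_i,x_i,z_i)$ is then a monochromatic solution. Once the $z_i$ and $w_i$ are chosen, this solution and the index $i$ determine $y$. So the number of such $y$ is at most $\sum_i(S(w_i)+S(z_i))$, whose expectation is at most $sT/|B|+sT/|A|=O(k)$.
\end{proof}

Consider the pairs $(x,z)$ of red numbers in $[k]$ such that, for some $r\in\Z_G$,
\[
x\equiv r^*\pmod G\qquad\text{and}\qquad\theta_r+2\gamma\le p(z)/Q\le\lambda-\gamma .
\]
By Claim~\ref{cl:structure}(c) and the concavity of $\xi^{1/d}$, their number is at least
\[
\frac{k^2}{G}\sum_{r\in\Z_G}\big((\lambda-\gamma)^{1/d}-(\theta_r+2\gamma)^{1/d}\big)-o(k^2)
\ge\big((\lambda-\gamma)^{1/d}-(\tfrac12+2\gamma)^{1/d}-o(1)\big)k^2 .
\]
For such a pair, $y:=p(z)-x$ lies in the class $r$ and satisfies $\theta_r+\gamma\le y/Q\le\lambda-\gamma$. Each $y$ arises from $O(1)$ pairs, because $y\le p(z)\le y+k$ and consecutive values of $p$ in this range are $\Omega(k^{d-1})$ apart. By Claim~\ref{cl:few}, $y$ is red for all but $O(k)$ pairs. Each remaining pair gives the red solutions $(x,y,z)$ and $(y,x,z)$, and these are all distinct since $x\le k<y$. Letting $\gamma\to0$ proves Lemma~\ref{lem:key}.\qed

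\section{Proofs of Theorems~\ref{thm:f} and~\ref{thm:squares}}

In this section $n$ is large, so $p$ is increasing and convex from $n$ onwards.

\subsection{The upper bound}
We begin with a version of an argument from \cite{P} and \cite[Proposition 2.7]{KLP}. It allows $m$ to be even, and it needs only the colors near $Q/2$.

\begin{lemma}\label{lem:rigid}
Let $k$ be a positive switch of a free coloring of $[n,N]$, where $Q/2+m\le N\le Q-n$.
\begin{itemize}
\item[(i)] If $s\ge1$, both $k+s$ and $y\le N$ are blue, and $y-m_s\ge Q-N$, then $y-m_s$ is blue.
\item[(ii)] Every $z>k$ with $p(z)\le2N-m$ is blue.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The number $x:=p(k+s)-y=Q-(y-m_s)$ lies in $[Q-N,N]\subseteq[n,N]$. It is red because of the solution $(x,y,k+s)$. So $y-m_s$ is blue because of $(x,y-m_s,k)$.

(ii) Let $J$ be the set of integers $x$ with $Q/2<x\le Q/2+m$, and let $A\subseteq\Z_m$ consist of the residues of the red numbers in $J$. If $x\in J$ and $x<Q/2+m$, then $Q+m-x\in J$, and one of these two numbers is red. If $Q$ is even, then $Q/2$ is blue, and so $Q/2+m$ is red. Hence $A\cup(Q-A)=\Z_m$. As $p$ is non-odd, one of $Q$ and $Q+m$ is even, so $2r\equiv Q\pmod m$ has a solution. It lies in $A\cap(Q-A)$. Thus $|A|>m/2$ and $A+A=\Z_m$.

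Let $Q+m<p(z)\le2N-m$. Choose red $x,x'\in J$ with $x+x'\equiv p(z)\pmod m$. Since $x+x'\le Q+2m<p(z)+m$, we have $x+x'\le p(z)$. While $x+x'<p(z)$, add $m$ to the smaller of the two. The new number is at most $(p(z)+m)/2\le N$, and it is red by (i) with $s=1$. In the end $p(z)$ is a sum of two red numbers, so $z$ is blue.
\end{proof}

Call a switch $k$ of a coloring of $[n,N]$ \emph{steady} if every $z\in[k]$ with $p(z)>p(k)/2+2m_1(k)$ is at least $n$ and has the color of $k$.

\begin{lemma}\label{lem:first}
A free coloring of $[n,N]$ with $N\ge H-1$ has its first switch $k$ below $K$. If $k\ge4n$, then $k$ is steady. If $k<4n$, then there is a steady switch of size $O(n^{d-1})=o(K)$.
\end{lemma}

\begin{proof}
The solution $(\lfloor p(n)/2\rfloor,K,n)$ shows that $k<K$. If $k\ge4n$, then $p(z)>Q/2$ implies $z>k/2>n$, so $k$ is steady.

Let $k<4n$, and assume that $k$ is red. Apply Lemma~\ref{lem:rigid} to the coloring of $[n,Q-n]$. By (i), $k+m$ is red, so the second switch $k'$ is less than $k+m=O(n^{d-1})$. As $k'+1$ is red, (ii) gives $p(k'+1)>2(Q-n)-m$. Hence
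\[
Q<\tfrac12p(k')+\tfrac12m_1(k')+\tfrac12m+n\le\tfrac12p(k')+2m_1(k').
\]
Since $[k+1,k']$ is monochromatic, $k'$ is steady.
\end{proof}

Fix $0<\eps<1/3$. Put $L(k):=k^{d-2/3+\eps}$ if $d\ge3$, and $L(k):=Ck$ if $d=2$, where $C$ is large in terms of $p$. The upper bounds in Theorem~\ref{thm:f} follow from Lemma~\ref{lem:first} and the next lemma, since $K=\Theta(n^d)$ and $\eps$ is arbitrary.

\begin{lemma}\label{lem:steady}
If a free coloring of $[n,N]$ has a steady switch $k$, then $N<p(k)/2+L(k)$.
\end{lemma}

\begin{proof}
Suppose not. We may assume that $k$ is red and that $N=\lceil Q/2+L(k)\rceil$, so Lemma~\ref{lem:rigid} applies. Let $\ell:=\lfloor k/(4d)\rfloor$. The interval $[k-\ell,k]$ is red because $k$ is steady. We will find $z\in[k]$ and $t\in\mathcal M$ with
\begin{equation}\label{eq:target}
Q/2+2m<p(z)\le N\qquad\text{and}\qquad2k-2\ell\le2p(z)-p(k+1)-t\le2k .
\end{equation}

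Let us first see that this gives a contradiction. Write $2p(z)-p(k+1)-t=x+x'$ with $x,x'\in[k-\ell,k]$. As $z$ is red, the numbers $y:=p(z)-x$ and $y':=p(z)-x'$ are blue. We have $t=y+y'-p(k+1)\le2N-Q-m$. So each $m_s$ occurring in $t$ has $p(k+s)\le2N-m$, and $k+s$ is blue by Lemma~\ref{lem:rigid}(ii). Also $y-t=p(k+1)-y'\ge Q-N$. Repeated use of Lemma~\ref{lem:rigid}(i) shows that $y-t$ is blue. Thus $(y-t,y',k+1)$ is a blue solution.

It remains to find $z$ and $t$. If $d\ge3$, let $h:=k^{1/3+\eps/2}$ and $M:=\lfloor k^{1/3}\rfloor$, and take $t_0$ and $U$ from Lemma~\ref{lem:positive}. If $d=2$, let $h:=1$, $t_0:=0$ and $U:=k/10$, and let $M$ be a large constant. In both cases $U<m$, and every number within $U$ of $t_0+jm$ for an integer $j\ge0$ is within $\ell$ of $\mathcal M$. So for the second condition in \eqref{eq:target} it is enough that
\[
R(z):=2p(z)-p(k+1)-(2k-\ell)-t_0
\]
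is within $U$ of a non-negative multiple of $m$.

Let $z_0\ge k/2$ be the least integer with $R(z_0)\ge4m$. Then $Q/2+2m<p(z_0)=Q/2+O(hm)$, and so $z_0=2^{-1/d}k+O(h)$. For $0\le i\le M$ we have $p(z_0+i)\le Q/2+O((h+M)m)\le N$, where for $d=2$ we choose $C$ after $M$. Moreover, by the mean value theorem,
\[
\frac{R(z_0+i)}m=\frac{R(z_0)}m+2^{1/d}i+O\Big(\frac{M(h+M)}k\Big).
\]
By Lemma~\ref{lem:roth}(b), some $0\le i\le M$ satisfies
\[
\|R(z_0+i)/m\|=O(M^{-1+\eps})+O(M(h+M)/k).
\]
If $d\ge3$, this is $O(k^{-1/3+\eps/2})$, whereas $U/m=\Theta(k^{-1/3+\eps})$. If $d=2$, then $U/m=\Theta(1)$, and we take $M$ large enough. In both cases the bound is below $U/m$, and $z=z_0+i$ is as required.
\end{proof}

\subsection{The lower bound}
The next lemma says that conflicts of the kind just used are the only obstacle to extending the natural construction. Let
\[
E:=\{p(z)-x:x,z\in[n,K-1]\}.
\]
Let $\mathcal T$ be the set of finite sums, including $0$, of numbers $p(w)-p(z)$ with $n\le z<K\le w$.

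\begin{lemma}\label{lem:extend}
Let $N\le3H/2$ be an integer and $W:=[2H-N,N]$. Suppose that
\begin{equation}\label{eq:conflict}
y+y'=p(w)+t
\end{equation}
has no solution with $y,y'\in E\cap W$, $w\ge K$ and $t\in\mathcal T$. Then $f(n)\ge N$.
\end{lemma}

\begin{proof}
Define
\[
Y^-:=\big((E\cap W)-\mathcal T\big)\cap W,\qquad
Y^+:=\{p(w)-v:w\ge K,\ v\in Y^-\}\cap[n,N].
\]
Then $Y^+\subseteq W$, and the hypothesis gives $Y^+\cap Y^-=\emptyset$. Color red the numbers in $[n,K-1]$, those in $Y^+$, and those outside $Y^-$ that are at least $H$. Color the rest of $[n,N]$ blue. All elements of $W$ exceed $2K$, so $Y^-$ is blue. Consider a solution with $x\le y$. It has $z\le2K$, so $z$ is red exactly when $z<K$.

Suppose that the solution is blue. Then $z\ge K$, so $y\ge H$ and hence $y\in Y^-$. But then $x\in Y^+$ is red.

Suppose that it is red. Then $z<K$, so $x<H$. Also $y\ge p(n)/2$, so $y\ge K$, and as $y$ is red it lies in $W$. If $x<K$, then $y\in E\cap W\subseteq Y^-$. Otherwise $x=p(w)-v$ with $w\ge K$ and $v\in Y^-$, and then $y=v-(p(w)-p(z))\in Y^-$. Either way $y$ is blue. So the coloring is free.
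\end{proof}

Let $\zeta$ be the large real root of $p(\zeta)=H$, and let $\beta:=2^{1-1/d}$. With $\kappa:=a_{d-1}/(da_d)$ we have $p(z)=a_d(z+\kappa)^d(1+O(z^{-2}))$. Hence, with $\rho:=(\beta-2)\kappa$,
\begin{equation}\label{eq:zeta}
2\zeta=\beta K+\rho+O(1/K)\qquad\text{and}\qquad p'(K)/p'(\zeta)=\beta+O(1/K).
\end{equation}

\medskip\noindent\textbf{Case 1: $d=2$.}
On each parity class of $n$, the number $\beta K/2$ is a quadratic polynomial in $n$ with irrational leading coefficient. By Weyl's theorem~\cite{Weyl} it is equidistributed modulo $1$, and by \eqref{eq:zeta} so is $\zeta$. Thus the fractional part of $\zeta$ lies in $(0,1/10)$ for a set of $n$ of density $1/10$. For such $n$, an element $p(z)-x$ of $E$ is less than $H$ if $z<\zeta$. If $z>\zeta$, it is at least $H+0.9p'(\zeta)-K>H+K/4$, because $p'(\zeta)\sim\sqrt2a_2K$. With $N=\lfloor H+K/4\rfloor$, any $y,y'\in E\cap W$ therefore have $y+y'<2H$. Lemma~\ref{lem:extend} gives $f(n)\ge N=H+\Omega(n^2)$.

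\medskip\noindent\textbf{Case 2: $d\ge3$.}
Fix $0<\eps<1/3$, and put $j:=K^{1/3-\eps}$ and $N:=\lfloor H+jK^{d-1}\rfloor$. Call $n$ \emph{exceptional} if $f(n)<N$. It suffices to show that the exceptional $n$ have density zero.

Let $n$ be exceptional. Then \eqref{eq:conflict} has a solution with $y=p(z)-x$ and $y'=p(z')-x'$ within $jK^{d-1}$ of $H$. Hence $z,z'=\zeta+O(j)$. As $x+x'=O(K)=O(K^{d-2})$, Taylor's theorem gives
\[
y+y'-2H=(z+z'-2\zeta)p'(\zeta)+O(j^2K^{d-2}).
\]
On the other side, $p(w)+t-2H$ is at most $2jK^{d-1}$, and it is a sum of terms $p(w_i)-p(z_i)$ with $n\le z_i\le K\le w_i$. So $w_i,z_i=K+O(j)$, and each term equals $(w_i-z_i)(p'(K)+O(jK^{d-2}))$. Thus the integer $R:=\sum_i(w_i-z_i)$ is $O(j)$, and
\[
p(w)+t-2H=Rp'(K)+O(j^2K^{d-2}).
\]
Comparing the two sides and using \eqref{eq:zeta}, we get $z+z'=\beta(K+R)+\rho+O(j^2/K)$. So every exceptional $n$ has an integer $v(n):=K+R$ with
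\begin{equation}\label{eq:v}
v(n)=p(n)/2+O(j)\qquad\text{and}\qquad\|\beta v(n)+\rho\|=O(j^2/K).
\end{equation}

Suppose that for some fixed $\eta>0$ and arbitrarily large $X$, at least $\eta X$ numbers in $[X+1,2X]$ are exceptional. Put $J:=X^{d(1/3-\eps)}$, so that $j=\Theta(J)$ in this range. Let $\Lambda:=\lceil C'J^{1/d}\rceil=o(X)$, where $C'$ is a large constant. By Szemer\'edi's theorem~\cite{Sz}, there is $M=M(\eta,d)$ such that every subset of $[M]$ of size at least $\eta M/2$ contains an arithmetic progression of length $d+1$. All but $o(X)$ numbers in $[X+1,2X]$ can be split into $M$-term progressions of difference $\Lambda$, and one of these contains at least $\eta M/2$ exceptional numbers. So there are exceptional $n,n+h,\dots,n+dh$ in $[X+1,2X]$ with $\Lambda\le h\le M\Lambda$. By \eqref{eq:v}, the integer $q:=\Delta_h^dv(n)$ satisfies
\[
q=\tfrac12d!\,a_dh^d+O(J)\qquad\text{and}\qquad\|\beta q\|=O(J^2/X^d),
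\]
where the implied constants depend only on $p$. For large $C'$ this gives $1\le q=O(J)$. Lemma~\ref{lem:roth}(a) now yields $X^d=O(J^{3+\eps})$. This is false, as $(3+\eps)(1/3-\eps)<1$. The proof of Theorem~\ref{thm:f} is complete.\qed

\subsection{The equation $x+y=z^2$}
For $k\ge4n$ let $E_k:=\{z^2-x:x,z\in[n,k]\}$ and $H_k:=(k+1)^2/2$. Let $y_-$ be the largest element of $E_k$ that is at most $H_k$, let $y_+$ be the smallest that is at least $H_k$, and put
\[
y^*(k):=\max\{y_+,\ 2H_k-y_-\}.
\]
Near $H_k$, the set $E_k$ consists of the runs $[z^2-k,z^2-n]$ with $z\sim k/\sqrt2$. Each has length $k-n\ge0.75k$. The distance from one run to the next is $2z+1+n-k$, which lies between $0.4k$ and $0.67k$. Hence $y^*(k)\le H_k+0.67k$.

We claim that both $y^*(k)$ and $2H_k-y^*(k)$ lie in $E_k$. If $y_+-y_-\le1$, they are $y_+$ and $y_-$. Otherwise $y_-$ and $y_+$ are the ends of a gap. Then $y^*(k)$ exceeds $y_+$ by at most $y_+-y_-$, so it lies in the run starting at $y_+$. In the same way $2H_k-y^*(k)$ lies in the run ending at $y_-$.

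Take a free coloring of $[n,N]$ with $N=f(n)\ge H-1$. Let $k<K$ be its first switch, and assume that $k$ is red. If $k<4n$, then Lemmas~\ref{lem:first} and~\ref{lem:steady} give $N=o(H)$, which is false. So $k\ge4n$. All numbers in $E_k\cap[n,N]$ are blue, so the solution $(y^*(k),2H_k-y^*(k),k+1)$ forces $N<y^*(k)$. If $k\le K-2$, this gives $N<H-K+\frac12+0.67K<H-1$, which is again false. Hence $k=K-1$ and $f(n)\le y^*(K-1)-1$.

Conversely, apply Lemma~\ref{lem:extend} with $N=y^*(K-1)-1$, noting that $E=E_{K-1}$ and $H=H_{K-1}$. In a solution of \eqref{eq:conflict} we have $y+y'<K^2+1.34K$. Non-zero elements of $\mathcal T$ are at least $2K-1$, so $t=0$ and $w=K$. We may then assume that $y\ge H\ge y'$. This gives $y\ge y_+$ and $y=2H-y'\ge2H-y_-$, so $y>N$, a contradiction. Therefore $f(n)=y^*(K-1)-1$.

Finally, the number $u$ in Theorem~\ref{thm:squares} satisfies $u^2-n<H\le(u+1)^2-n$. If $(u+1)^2-K+1\le H$, then $H$ lies between the ends of a run, and $y^*(K-1)=\lceil H\rceil$. Otherwise $y_-=u^2-n$ and $y_+=(u+1)^2-K+1$. These are the two cases of Theorem~\ref{thm:squares}.\qed

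\end{document}
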